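# Certified Global Minima and Energy Bounds for Sutton–Chen Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the sharp Nash inequality we derive lower bounds on the energy of Sutton–Chen clusters of any size $N$. For every $N\le80$ they place the true global minimum within 14%, 11% and 8% of the energy reported by Doye and Wales for the 12–6, 9–6 and 10–8 potentials, respectively. For $N=5$, the first size at which the pair distances cannot all be equal, we prove that a trigonal bipyramid is the unique global minimum of all three potentials.

## I. Introduction

Structural models of metal clusters are usually obtained by searching an empirical potential energy surface for its lowest minimum. Doye and Wales [1] did this for three Sutton–Chen (SC) potentials [2] and all $N\le80$. However, a search yields only an upper bound on the energy. It cannot show that the best structure has been found, or say how much lower a missed structure might lie.

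Such guarantees have mainly been sought for the Lennard-Jones (LJ) pair potential. Its global minimum has been certified by computer for $N=5$ [3], $N=6$ [4,5] and, very recently, $N=7$ [5,6]. For larger clusters the best published bound known to us is that of Li [5], which incorporates Yuhjtman's stability estimate [7]. In units of the well depth,

$$E^{\rm LJ}_N\ge\max\{-16.5054\,N(N-1)/42,\ -14.316N\}.\tag{1}$$

At $N=38$ this is more than three times the energy of the best known structure.

Less is known for many-body potentials. Bétermin, Friedrich and Stefanelli minimized embedded-atom energies among lattices [8], and Kiessling and Wales derived necessary conditions on lists of putative minima [9]. We know of no previous proof of global optimality for an SC cluster with $N>4$.

In this paper we complement every energy in Ref. 1 with a rigorous lower bound, and solve the five-atom problem exactly. As a by-product we improve (1) for $9\le N\le285$. In Section II we develop the bounding method, and in Section III we state and prove the results and compare them with earlier work. The proofs require only the evaluation of elementary functions at stated points.

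## II. Methods

### A. Potentials

In the reduced units of Ref. 1 the SC energy is $E=A-cC$, where

$$A=\sum_{i<j}r_{ij}^{-n},\qquad C=\sum_i\sqrt{\rho_i},\qquad \rho_i=\sum_{j\ne i}r_{ij}^{-m}.$$

The parameters are given in Table I. We write $E_N$ for the infimum of $E$ over $N$-atom clusters, and set

$$B=\sum_{i<j}r_{ij}^{-m},\qquad p=\frac m2,\qquad \nu=\frac n2,\qquad q=\frac nm,$$

$$\theta=\frac{n-m}{2n-m},\qquad e_0=\Big(1-\frac m{2n}\Big)c\Big(\frac{mc}n\Big)^{m/(2n-m)}.$$

**Table I.** Parameters and bounds.

| | 12–6 (Ag, Rh) | 9–6 (Ni, Cu) | 10–8 (Au, Pt) |
|---|---|---|---|
| $c$ | 144.41 | 39.432 | 34.408 |
| $\theta$ | 1/3 | 1/4 | 1/6 |
| $e_0$ (rounded up) | 451.005 | 134.784 | 188.211 |
| $\varepsilon_1$ | 0.054 | 0.092 | 0.026 |
| $\beta,\ \varepsilon_2$ | 0.20, 0.004 | 0.27, 0.006 | 0.10, 0.002 |
| $Z_1$ | $2.043+0.457N$ | $2.043+0.457N$ | $2.043+0.457N$ |
| $Z_2$ | $8.663+0.1021N$ | $8.274+0.1381N$ | $8.949+0.0755N$ |
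| $Z_3$ | $9.754+0.0661N$ | $9.942+0.0720N$ | $9.484+0.0585N$ |

Define two scale-invariant effective coordination numbers by

$$z_*^{\,n-m}=\frac{(C/N)^{2n}}{(2A/N)^m},\qquad z^{\,n-m}=\frac{(2B/N)^{n}}{(2A/N)^m}.$$

Minimizing $A\lambda^{-n}-cC\lambda^{-m/2}$ over $\lambda$ shows that the best dilation of a cluster has energy $-Ne_0z_*^\theta$. By the Cauchy–Schwarz inequality $z_*\le z$, with equality when all the $\rho_i$ are equal. Hence

$$E\ge-Ne_0z_*^\theta\ge-Ne_0z^\theta.\tag{2}$$

For a given cluster put $\ell^{\,n-m}=B/A$ and $s_{ij}=(r_{ij}/\ell)^2$. With $\ell$ as the unit of length we have $A=B=Nz/2$, so

$$z=\langle g\rangle,\qquad g(s)=\frac{\nu s^{-p}-ps^{-\nu}}{\nu-p},\qquad \langle f\rangle:=\frac1N\sum_{i\ne j}f(s_{ij}).\tag{3}$$

Since $g\le g(1)=1$, we have $z\le N-1$, and the regular simplex is optimal for $N\le4$.

We need three properties of $\phi=1-g$.

**(a)** The function

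$$\frac{\phi'(s)}{s-1}=p\nu\,s^{-p-1}\int_0^1[1+t(s-1)]^{p-\nu-1}\,dt$$

is positive, decreasing and log-convex. Integration shows that $\phi(s)/(s-1)^2$ is decreasing. The same argument in the variable $r=\sqrt s$ shows that $\phi(r^2)/(r-1)^2$ is decreasing.

**(b)** $\phi$ is concave for $s\ge5/4$, since its inflection point satisfies $s^{\nu-p}=(\nu+1)/(p+1)$.

**(c)** $\phi_{9,6}$ is the smallest of the three functions. Indeed, the ratios of the other two derivatives to $\phi'_{9,6}$ are $\frac23(1+r^{-3})$ and $\frac{20}9(r+1)/(r^3+r^2+r)$. Both decrease with $r$ and exceed 1 at $r=1$, while each $\phi$ rises from 0 to 1 on $[1,\infty)$.

### B. Bounding methods

Bounding pair sums by positive-definite functions is a classical idea [10]. We strengthen it by using the non-negativity of the atomic density, through the following theorem of Carlen and Loss [11]. Let $\xi=4.493409\ldots$ be the first positive root of $\tan\xi=\xi$. Then for $u\in H^1\cap L^1(\mathbb R^3)$,

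$$\|u\|_2^{10/3}\le\frac{2(5/2)^{5/3}}{3\xi^2(4\pi/3)^{2/3}}\,\|\nabla u\|_2^2\,\|u\|_1^{4/3}.$$

Eliminating $\|\nabla u\|_2$ and maximizing over $\|u\|_2$ gives, for $k>0$,

$$k^2\|u\|_2^2-\|\nabla u\|_2^2\le\frac{3k^5}{4\pi\xi^3}\|u\|_1^2\le\frac{k^5}{380}\|u\|_1^2.\tag{4}$$

With $\operatorname{sinc}x=(\sin x)/x$ and $v=\frac72(s-1)$, define

$$S(s)=\operatorname{sinc}(\xi\sqrt s),\qquad J(s)=(s-1)e^{1-s},$$

$$H(s)=\Big(1+v+\frac{1286v^2+126v^3}{4659}\Big)e^{-v}.$$

**Lemma 1.** *Every $N$-atom cluster satisfies*

$$\langle S\rangle\ge-1,\qquad \langle J\rangle\le2.7183+0.05634N,\qquad\langle H\rangle\le9.2136+0.05077N.$$

*Proof.* $S$ is a spherical average of plane waves. Its sum over all $i,j$, including $i=j$, is therefore non-negative, which is the first inequality.

Now let $\psi\ge0$ be a radial Schwartz function, $\Phi=\psi*\psi$ and $L=-\nabla^2/(4\gamma)$. Apply (4) to $u=\sum_i\psi(\cdot-\mathbf x_i)$ with $k^2=4\gamma\lambda$. Since $\|u\|_1^2=N^2\int\Phi$,

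$$\sum_{i,j}(\lambda-L)\Phi(\mathbf x_i-\mathbf x_j)\le\frac{8\gamma^{3/2}\lambda^{5/2}}{380}\,N^2\int\Phi.\tag{5}$$

On functions of $t=\gamma|\mathbf x|^2$ we have $L=-t\partial_t^2-\frac32\partial_t$.

First take $\gamma=1$, $\lambda=\frac12$ and $\Phi=e^{-t}$, for which $\psi$ is a Gaussian. Then $(\lambda-L)\Phi=J/e$ and $\int\Phi=\pi^{3/2}$. Moving the diagonal terms $J(0)=-e$ to the right of (5) gives the second inequality.

Next take $\gamma=\frac72$, $\lambda=\frac{13}{63}$ and $\Phi=(5-L)^2e^{-t}$. Here $\psi$ is a positive multiple of $(5-L)e^{-2t}=(2+4t)e^{-2t}$, and $\int\Phi=25(\pi/\gamma)^{3/2}$. Differentiation gives

$$(\lambda-L)\Phi=\Big(t^3-\frac{37}{126}t^2+\frac{575}{252}t-\frac{5185}{504}\Big)e^{-t}=\frac{1553}{42}e^{-7/2}H.$$

The last prefactor is $1.11658\ldots$, and the third inequality follows in the same way. ∎

**Lemma 2.** *For all $s>0$, with the constants of Table I,*

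$$g\le0.457-2.5S,\qquad g\le(1-\varepsilon_1)H+\varepsilon_1,\qquad g\le H+\beta J+\varepsilon_2.$$

*Proof.* We have $\operatorname{sinc}\xi=-0.21723\ldots$. By (c), the first inequality follows if

$$\phi_{9,6}(r^2)\ge\chi(r):=2.5\,[\operatorname{sinc}(\xi r)-\operatorname{sinc}\xi].$$

Since $\operatorname{sinc}'\xi=0$ and $|\operatorname{sinc}''|\le\frac13$, we have $\chi\le8.42(r-1)^2$. By (a), $\phi_{9,6}(r^2)\ge9.5(r-1)^2$ for $r\le1.2$. Both functions increase on $[1.2,1.66]$, so the following values cover that interval.

| $r$ | 1.2 | 1.3 | 1.4 | 1.49 | 1.56 | 1.61 | 1.66 |
|---|---|---|---|---|---|---|---|
| $\phi_{9,6}\ge$ | .382 | .567 | .698 | .781 | .828 | .855 | .877 |
| $\chi\le$ | | .361 | .547 | .693 | .781 | .825 | .853 |

For larger $r$ we have $\operatorname{sinc}(\xi r)\le0.1284$, so $\chi<0.865$.

For the other two inequalities we use

$$H'(s)=-\tfrac{49}4(s-1)Q(v)e^{-v},\qquad Q(v)=\frac{2087+908v+126v^2}{4659},$$

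and treat three ranges.

*The range $s\ge7/4$.* Here $g$ is convex by (b), and $H$ is positive. $H$ is also convex, because $1/v+Q'/Q<1$. $J$ is concave up to $s=3$ and convex thereafter.

On the intervals between the nodes of Table II we bound $H$ below by its tangent at $s=2$ (first interval), its midpoint tangents (next four) and zero (the rest). We bound $J$ below by its chords up to $s=3$ and by its midpoint tangents thereafter. The entries $\underline H$ and $\underline J$ lie below both adjacent lines at each node.

Both inequalities hold in every row of the table with $\underline H,\underline J$ in place of $H,J$. By the convexity of $g$ they hold between the nodes. For $s\ge8$ we have $g\le\varepsilon_2<\varepsilon_1$.

**Table II.** Lower values for $H$ and $J$, and upper values for $g$.

| $s$ | $\underline H$ | $\underline J$ | $g_{12,6}$ | $g_{9,6}$ | $g_{10,8}$ |
|---|---|---|---|---|---|
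| 1.75 | .4081 | .3542 | .3384 | .3986 | .2895 |
| 2 | .2502 | .3678 | .2344 | .2867 | .1875 |
| 2.5 | .0750 | .3346 | .1240 | .1597 | .0871 |
| 3 | .0206 | .2700 | .0728 | .0969 | .0453 |
| 3.5 | .0053 | .2037 | .0462 | .0629 | .0258 |
| 4 | 0 | .1434 | .0311 | .0430 | .0157 |
| 5 | 0 | .0679 | .0160 | .0226 | .0068 |
| 6 | 0 | .0272 | .0093 | .0133 | .0034 |
| 8 | 0 | .0024 | .0040 | .0057 | .0011 |

*The range $1\le s\le7/4$.* $Q$ is log-concave for $v\ge0$, so by (a) the ratio $H'/g'$ is log-concave on $(1,\infty)$. It starts below $5.5/13.5$ and tends to zero. Hence $H-g$ rises from zero, falls, and finally rises through negative values to its limit of zero. It is positive at $7/4$, so $H\ge g$ on this range. Both inequalities follow, since $g\le1$ and $J\ge0$.

*The range $s=1-y<1$.* By (a), $g'\ge13.5ye^{4y}$, whereas $H'\le5.5ye^{7y/2}$. Hence

$$H-g\ge\int_0^y8te^{4t}\,dt\ge4y^2e^y,$$

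which gives the second inequality. The third follows from

$$H+\beta J-g\ge(4y^2-\beta y)e^y\ge-\tfrac1{16}\beta^2e^{\beta/4}>-\varepsilon_2.\qquad∎$$

## III. Results

Let $E_N^{\rm DW}$ denote the energies in Table I of Ref. 1. The following theorems hold for all three potentials.

**Theorem 1.** *For every $N\ge2$,*

$$E_N\ge-Ne_0Z^\theta,\qquad Z=\min\{N-1,Z_1,Z_2,Z_3\}.$$

*In particular, $\alpha E_N^{\rm DW}\le E_N\le E_N^{\rm DW}$ for $3\le N\le80$, to the precision of the tabulated energies. Here $\alpha=1.14$, $1.11$ and $1.08$ for the 12–6, 9–6 and 10–8 potentials, respectively.*

**Theorem 2.** *A global minimum exists for every $N$. All of its interatomic distances exceed $(32.2c)^{-2/(2n-m)}$, and hence exceed 0.39, 0.30 and 0.31 lattice constants, respectively.*

**Theorem 3.** *For $N=5$ the global minimum is unique up to isometry and relabelling, and it is a trigonal bipyramid of $D_{3h}$ symmetry.*

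### A. Energy bounds

*Proof of Theorem 1.* Sum the inequalities of Lemma 2 over all pairs, and use (3), Lemma 1 and $\langle1\rangle=N-1$. This gives $z\le Z_1$, $z\le Z_2$ and $z\le Z_3$, and (2) gives the energy bound.

The second statement follows on dividing the bound by each tabulated energy. The largest ratios are about 1.136, 1.103 and 1.077. ∎

Table III gives the intervals at the particularly stable sizes discussed in Ref. 1.

**Table III.** Intervals containing the binding energy $-E_N$. The lower ends are from Ref. 1.

| $N$ | 12–6 | 9–6 | 10–8 |
|---|---|---|---|
| 13 | 10968 – 11719 | 2808 – 2946 | 3280 – 3460 |
| 38 | 35419 – 39525 | 8917 – 9665 | 10117 – 10778 |
| 55 | 52884 – 58903 | 13217 – 14315 | 14814 – 15812 |
| 75 | 73421 – 82883 | 18315 – 20007 | 20431 – 21881 |

### B. Existence and shortest bonds

We adapt two ideas from the pair-potential literature: the removal of an atom [12] and averaging with a subharmonic function [7]. The embedding term is controlled by giving each atom a ball of its own size.

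*Proof of Theorem 2.* Suppose that minima exist for all sizes below $N$. Placing two of them a large distance $R$ apart costs $O(R^{-n})$ and gains at least a constant times $R^{-m}$. Thus $E_N<E_K+E_{N-K}$ for $0<K<N$.

A minimizing sequence therefore cannot split into receding groups. Its shortest distance $d$ is also bounded away from zero, because $E\ge d^{-n}-cN^{3/2}d^{-m/2}$. After translation it has a convergent subsequence, so a minimum exists.

Now let atom $i$ belong to a closest pair in a global minimum. Removing it raises the energy, since $E_N<E_{N-1}$. As $\sqrt\rho-\sqrt{\rho-w}\le w/\sqrt\rho$,

$$d^{-n}<c\sqrt{\rho_i}+c\sum_{j\ne i}r_{ij}^{-m}\rho_j^{-1/2}.$$

Put $R_j=r_{ij}/d$, and let $\delta_jd$ be the nearest-neighbour distance of atom $j$. Then $1\le\delta_j\le R_j$ and $\rho_j\ge(\delta_jd)^{-m}$. Since $m\ge6$,

$$d^{-(n-m/2)}<c(\sqrt W+W),\qquad W=\sum_{j\ne i}\delta_j^3R_j^{-6}.$$

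Take atom $i$ as the origin and $d$ as the unit of length. The open balls of radius $\delta_j/2$ about the other atoms are disjoint and lie in $r\ge\frac12$. Let $f=6/r-5$ for $r\le1$ and $f=r^{-6}$ for $r\ge1$. This function is positive, $C^1$ and subharmonic away from the origin. The mean-value inequality gives

$$W\le24\int_{1/2}^\infty f(r)\,r^2\,dr=27,$$

and $27+\sqrt{27}<32.2$. ∎

### C. Five-atom clusters

*Proof of Theorem 3.* We show that exactly one distance is long, then that the structure is symmetric, and finally that it is unique.

**Step 1: one long distance.** Consider the bipyramid whose squared distances are 1 (six slant edges), 1.05 (three base edges) and 2.6 (between the apices). Its values of $A$ and $C$ are bounded in Table IV, and they give $\frac52z_*>10-T$. By (2) and (3), any global minimum $X$ satisfies

$$\sum_{i<j}\phi(s_{ij})<T.\tag{6}$$

**Table IV.** Constants for $N=5$. Values of $\phi$ are rounded down.

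| | $A<$ | $C>$ | $T$ | $\phi(1.23)$ | $\phi(1.25)$ | $\phi(1.5)$ | $\phi(1.62)$ | $\phi(2.2)$ |
|---|---|---|---|---|---|---|---|---|
| 12–6 | 8.2419 | 9.2889 | 0.97 | .2140 | .2381 | .4951 | .5849 | .8209 |
| 9–6 | 8.4222 | 9.2889 | 0.95 | .1757 | .1967 | .4336 | .5225 | .7758 |
| 10–8 | 8.3590 | 9.2045 | 1.06 | .2363 | .2627 | .5390 | .6325 | .8641 |

Five points in $\mathbb R^3$ are affinely dependent, so there are numbers $u_i$ with $\sum u_i=0$, $\sum u_i\mathbf x_i=0$ and $\sum u_i^2=1$. Then $\sum_{i,j}u_iu_js_{ij}=0$. With $\Delta_{ij}=s_{ij}-1$ and $\tau_{ij}=2u_iu_j$,

$$\sum_{i<j}\tau_{ij}\Delta_{ij}=1,\qquad\sum_{i<j}\tau_{ij}^2=2\Big(1-\sum u_i^4\Big)\le\frac85,\qquad\tau_{ij}\le\frac35.\tag{7}$$

The last bound follows from $(u_i+u_j)^2\le3(1-u_i^2-u_j^2)$.

By (7), $\sum\Delta_{ij}^2\ge\frac58$. If every $\Delta_{ij}\le\frac12$, property (a) would give $\sum\phi\ge\frac52\phi(1.5)>T$. So the largest deviation, $\Delta$, exceeds $\frac12$.

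Let $\eta$ be the Euclidean norm of the other nine deviations. By (a) and (6),

$$\phi(1+\Delta)+\phi(1+\eta)<T,\tag{8}$$

and Table IV gives $\eta<0.62$. By (7), $1\le\tau\Delta+\eta\sqrt{8/5-\tau^2}$ for some $\tau\le\frac35$. The right side increases with $\tau$ on this range, because $\Delta>\frac12$ and $\eta<0.62$. Hence $0.6\Delta+1.114\eta\ge1$.

If $\Delta\le1.2$, the point $(\Delta,\eta)$ therefore lies above the segment joining $(0.5,0.62)$ to $(1.2,0.25)$. The left side of (8) is concave on this segment by (b), and exceeds $T$ at both ends. This is a contradiction, so $\Delta>1.2$.

Write $\sigma_0=1+\Delta$, and let a prime denote a sum over the nine short edges. Table IV now gives

$$\sigma_0>2.2,\qquad\eta<0.23,\qquad{\sum}'\phi<0.2.\tag{9}$$

In the variable $w=s^{-p}$ we have $d^2\phi/dw^2=qw^{q-2}$. Taylor's formula and Jensen's inequality give

$$\phi\ge\frac q2\Big(\frac{w+2}3\Big)^{q-2}(w-1)^2\ge\frac12(w-1)^2\qquad(w\le1.7).$$

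Thus $\phi>0.2$ for $w\ge1.7$, and (9) implies

$${\sum}'(w-1)^2<0.4.\tag{10}$$

**Step 2: symmetry.** We measure lengths in units of $\ell$. Let $\mathbf a,\mathbf b$ be the ends of the long edge. Let $\mathbf x_1,\mathbf x_2,\mathbf x_3$ be the other (base) atoms, with their centroid at the origin, and let $t_k$ be the squared base edge opposite $\mathbf x_k$.

Write $\bar s,\bar t$ for the mean squared slant and base lengths, and $V$ for the sum of the nine squared deviations from these means. Write $w_s,w_b$ for the corresponding means of $w$, and set $\tilde s=w_s^{-1/p}\le\bar s$ and $\tilde t=w_b^{-1/p}\le\bar t$.

We compare $X$ with the $D_{3h}$ bipyramid $Y$ whose squared edges are $\tilde s$ and $\tilde t$. This replacement lowers the short-edge repulsion by $(q-1)G$, where

$$G=\frac{\sum'w^q-6w_s^q-3w_b^q}{q-1}.$$

Since $\phi$ differs from $w^q/(q-1)$ by an affine function of $w$, we have $0\le G\le\sum'\phi<0.2$.

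All short edges have $s<1.23$, which gives two estimates. First, writing the Taylor remainder of $w^q/(q-1)$ in the variable $s$,

$$G\ge\tfrac12p\nu\,(1.23)^{-\nu-2}\,V\ge1.7V.\tag{11}$$

Second, $w^q/(q-1)-w^{-1/p}$ is convex on this range, because $(p+1)(1.23)^{\nu+1}<p\nu$. Hence

$$6(\bar s-\tilde s)+3(\bar t-\tilde t)\le G.\tag{12}$$

To control the long edge put $\mathbf v=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf a-\mathbf b$. Expanding the squared distances gives

$$\sigma_0=4\bar s-\tfrac43\bar t-|\mathbf v|^2,\qquad\mathbf v\cdot\mathbf d=\tfrac13\sum_k(s_{ak}-s_{bk}),$$

$$2\mathbf v\cdot\mathbf x_k=2\bar s-s_{ak}-s_{bk}-\tfrac23(t_k-\bar t),\qquad2\mathbf d\cdot\mathbf x_k=s_{bk}-s_{ak}+\mathbf v\cdot\mathbf d.$$

By the Cauchy–Schwarz inequality,

$$\sum_k(\mathbf v\cdot\mathbf x_k)^2\le\tfrac{11}{18}V,\qquad\sum_k(\mathbf d\cdot\mathbf x_k)^2\le\tfrac12\eta^2,\qquad|\mathbf v\cdot\mathbf d|\le0.817\sqrt V.$$

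The in-plane eigenvalues of $\sum_k\mathbf x_k\mathbf x_k^{\mathsf T}$ are $\bar t/2\pm[\sum_k(t_k-\bar t)^2/6]^{1/2}$. Both are at least $(1-\eta)/2>0.385$. The components parallel and normal to the base therefore satisfy

$$|\mathbf v_\parallel|\le1.26\sqrt V,\qquad|\mathbf d_\parallel|\le0.263,\qquad|d_\perp|\ge1.45.$$

The bound on $\mathbf v\cdot\mathbf d$ then gives $|v_\perp|\le0.793\sqrt V$. By (11), $|\mathbf v|^2\le2.22V\le1.31G$. Together with (12), this shows that $\tilde\sigma=4\tilde s-\frac43\tilde t$ obeys

$$-\tfrac23G\le\tilde\sigma-\sigma_0\le\big(\tfrac49+1.31\big)G\le1.8G.\tag{13}$$

In particular $\tilde\sigma>2$, so $Y$ exists, and $\tilde\sigma$ is the squared distance between its apices.

Put $c'=c\,\ell^{\,n-m/2}$ and

$$\Psi(\sigma)=6w_s^q+3w_b^q+\sigma^{-\nu}-c'\Big[2\sqrt{3w_s+\sigma^{-p}}+3\sqrt{2w_s+2w_b}\Big].$$

Then $\ell^nE(Y)=\Psi(\tilde\sigma)$. Concavity of the square root, applied separately to the apices and the base, gives

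$$\ell^nE(X)\ge\Psi(\sigma_0)+(q-1)G.$$

Moreover,

$$\frac{\Psi'(\sigma)}{q-1}=\frac{p\nu}{\nu-p}\big(\Lambda\sigma^{-p-1}-\sigma^{-\nu-1}\big),\qquad\Lambda=\frac{c'}{q\sqrt{3w_s+\sigma^{-p}}}.$$

Because $X$ is stationary under dilation and $A=B$, we have $c'/q=\sum\rho_i/\sum\sqrt{\rho_i}$. By (10), $1.9<\rho_i<5.3$, and $2.22<3w_s+\sigma^{-p}<3.9$ for $\sigma\ge2$. Thus $0.69<\Lambda<1.55$.

It follows that $\Psi'>0$ for $\sigma\ge2$ and $\Psi'<0.48(q-1)$ for $\sigma\ge2.2$. By (13),

$$0\ge\ell^n[E(X)-E(Y)]\ge(q-1)(1-0.48\times1.8)\,G.$$

Hence $G=0$. The six slant edges are therefore equal, as are the three base edges, and $X$ is a $D_{3h}$ bipyramid.

**Step 3: uniqueness.** The shape of such a bipyramid is fixed by $y=w_b/w_s$. For a global minimum, (10) gives $(y-1)^2<0.4(\frac13+\frac16y^2)$, so $0.6<y<1.55$. Rescaling to $w_s=1$,

$$A=6+3y^q+\omega^q,\qquad C=2\sqrt{3+\omega}+3\sqrt{2+2y},$$

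where $\omega=\sigma^{-p}$, $\sigma=4-\frac43t$ and $t=y^{-1/p}$.

The energy at the best dilation is a decreasing function of $C^2/A^{1/q}$. Let $\kappa$ be the maximum of this ratio. Then $D(y)=\kappa A^{1/q}-C^2$ is non-negative and vanishes at every global minimum. It suffices to show that $D''>0$ on $[0.6,1.55]$.

On this interval $\omega<0.1$, $C<10.3$ and $y^{q-2}>0.7$. Also $C/A>\frac34$, because the concave function $2\sqrt3+3\sqrt{2+2y}-\frac34(6.1+3y^q)$ is positive at both ends. Further,

$$\omega''=\frac{16(p+1)}{3p}\,\frac{t^{2p+1}}{\sigma^{p+2}}$$

is positive and largest at $y=0.6$. It is below 0.283 for $p=3$ and below 0.09 for $p=4$.

As a function of $(y,\omega)$, $C^2$ is concave. The Hessian of the norm $A^{1/q}$ in a direction $\dot w$ is $(q-1)A^{1/q}$ times the variance of $\dot w/w$ over the ten edges, with weights $w^q/A$. The slant–base pairs alone contribute $18y^{q-2}/A^2$ to this variance. Since $\kappa A^{1/q}\ge C^2$,

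$$D''\ge18(q-1)y^{q-2}\frac{C^2}{A^2}-\frac{2C\omega''}{\sqrt{3+\omega}}\ge7(q-1)-11.9\,\omega''>0$$

for all three potentials. Thus $y$ is unique, and so is its best dilation. ∎

### D. Comparison with previous work

Theorem 3 confirms the $D_{3h}$ assignments of Ref. 1 for all six metals. It does not follow from the LJ result [3] through (2), because the apex and base atoms have different densities $\rho_i$.

For silver and rhodium (SC 12–6), $-g$ is the LJ potential, so published LJ results can be inserted in (2). Li [5] proved that $E_6^{\rm LJ}=-3267/257$, attained only by the regular octahedron. The octahedron has equal $\rho_i$, so it is also the unique SC 12–6 global minimum, with $E_6=-6e_0(1089/257)^{1/3}$. Similarly, $E_7^{\rm LJ}>-16.5054$ [5,6] places $E_7$ within 0.5% of $E_7^{\rm DW}$. These two corollaries rest on the cited computer-assisted proofs, whereas Theorems 1–3 do not.

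In the other direction, every cluster has LJ energy $A-2B\ge-B^2/A=-Nz/2$. Hence $E_N^{\rm LJ}\ge-NZ/2$, with $Z$ taken from the 12–6 column of Table I. This improves (1) for all $9\le N\le285$, as Table V illustrates.

**Table V.** Bounds on the LJ ground-state energy.

| $N$ | 13 | 38 | 55 | 75 |
|---|---|---|---|---|
| Previous lower bound (1) | −61.3 | −544.0 | −787.4 | −1073.7 |
| Present lower bound | −51.9 | −233.1 | −368.3 | −551.7 |
| Best known structure [13] | −44.3 | −173.9 | −279.2 | −397.5 |

## IV. Conclusions

In this paper we have turned every energy in the Doye–Wales table into a two-sided estimate of the true global minimum. We have also proved that the five-atom structures are optimal and unique, and that global minima of every size exist and have a size-independent minimum separation.

The results do not identify the optimal structure for $N\ge7$, or for $N=6$ with the 9–6 and 10–8 potentials. The intervals of Theorem 1 are much wider than the energy differences between icosahedral, decahedral and close-packed isomers, so the larger structures of Ref. 1 remain putative. Part of this width arises in (2), which ignores the difference in density between surface and interior atoms. A bound that retained this difference would be a natural next step.
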